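\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Spinc}{\mathrm{Spin}^{c}}
\newcommand{\Bcy}{B^{\mathrm{cy}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Integrality Theorems for Spin$^c$ Manifolds in Every Degree}
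\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed spin$^c$ manifold of dimension $2m+2d$ or $2m+2d+1$, and let $D(d,m)$ be the least common multiple of the products of $d$ positive integers with sum at most $d+m$. For every complex vector bundle $E$ over $M$, we prove that
\[ D(d,m)\,[\ch(E)\Td(M)]_{2m}\in H^{2m}(M;\Q) \]
is an integral class, and that this multiplier is the best possible. The two extreme cases are the integrality theorems of Atiyah--Hirzebruch ($d=0$) and of Adams ($d\ge m$). At the prime $2$ we determine, in every degree and every dimension, all rational characteristic classes that are integral on all spin$^c$ manifolds.

As an application, we give integral lifts for a three-parameter family of generalized Wu classes. A one-parameter subfamily recovers Yang's theorem that $Sq^2v_{4n}$ has an integral lift in dimension $8n+1$. The results follow from a vanishing theorem for the torsion of $ku_*(K(\Z,2d+1))$, which we prove using topological Hochschild homology.
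\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Manifolds in this paper are smooth and closed. A rational cohomology class is called \emph{integral} if it comes from integral cohomology, and \emph{$2$-integral} if an odd multiple of it does. The component of degree $i$ of a class $y$ is written $[y]_i$. For a prime $p$, we write $\rho$ for reduction mod $p$, $\beta$ for the Bockstein from mod $p$ to integral cohomology, and $P^i$ for the Steenrod powers, where $P^i=Sq^{2i}$ if $p=2$. A spin$^c$ manifold $M$ with determinant class $c$ has Todd class $\Td(M)=e^{c/2}\hat A(M)$.

Which rational characteristic classes are integral on all spin$^c$ manifolds of a given dimension? In the top degree the answer is classical. Atiyah and Hirzebruch \cite{ah59} showed that $\langle \ch(E)\Td(M),[M]\rangle$ is an integer, and the Hattori--Stong theorem \cite{ha66,st68} says that these are the only integrality conditions on characteristic numbers. In an arbitrary degree $2m$, Adams' theorem on the Chern character \cite{ad61} (see also Smith \cite{sm73}) shows that the denominator of $[\ch(E)\Td(M)]_{2m}$ divides
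\[ T_m=\prod_p p^{\lfloor m/(p-1)\rfloor}. \]
This bound is sharp if the dimension of $M$ is unrestricted, but it takes no account of that dimension.

The dependence on the dimension has been studied mostly with mod $p$ coefficients, beginning with Brown and Peterson \cite{bp}. Wilson \cite{wi73} and Landweber and Stong \cite{ls87} found the relation $Sq^3v_{4n}=0$ for the Wu class of a spin manifold of dimension $8n+2$. Crowley and Yang \cite{cy20} proved $W_7=0$ for spin$^c$ $9$-manifolds, and Yang \cite{ya25} extended this to $\beta Sq^2v_{4n}=0$ in dimension $8n+1$. In the spin$^c$ case such questions are governed by the homomorphism
\begin{equation}\label{eq:psi}
\Omega_n^{\Spinc}(K(\Z,k))\to H_{n-k}(B\Spinc;\Z)
\end{equation}
that sends $[M,x]$ to the image of $x\cap[M]$. Yang analyzes it for $(n,k)$ of the form $(8l+2,4l)$. We determine its image for all $n$ and $k$, modulo torsion and at the prime $2$, and we find the exact denominators of the Riemann--Roch classes at all primes.

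For $d,m\ge0$ put
\[ D(d,m)=\lcm\{\,i_1i_2\cdots i_d \mid i_a\ge1,\ \ i_1+\dots+i_d\le d+m\,\}, \]
so that $D(0,m)=1$.

\begin{theorem}\label{thm:int}
Let $M$ be a spin$^c$ manifold of dimension $2m+2d$ or $2m+2d+1$. Let $0\le q\le m$, and let $E\in KU^0(M)$ vanish on the $(2q{-}1)$-skeleton (there is no condition if $q=0$). Then
\[ D(d,m-q)\,[\ch(E)\Td(M)]_{2m} \]
is integral. In each of the two dimensions, any integer with this property for all $M$ and $E$ is a multiple of $D(d,m-q)$. For $q=0$ this is so even if only $E=1$ is allowed.
\end{theorem}

At the prime $2$ there are no further integrality theorems. For a partition $J$ with sum $|J|\ge0$, let $\pi^J$ be the complexified $KO$-Pontryagin class \cite{abp67} of the stable normal bundle, and set
\[ y_{J,m}=[\ch(\pi^J)\Td]_{2m}\in H^{2m}(B\Spinc;\Q). \]

\begin{theorem}\label{thm:all}
Let $n\ge 2m$ and $d=\lfloor n/2\rfloor-m$. The classes in $H^{2m}(B\Spinc;\Q)$ that are $2$-integral on every $n$-dimensional spin$^c$ manifold form a free $\Z_{(2)}$-module with basis
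\[ D(d,m-2|J|)\;y_{J,m},\qquad 2|J|\le m. \]
\end{theorem}

\begin{remark}\label{rem:D}
For $d\ge1$, the exponent of $p$ in $D(d,m)$ is the largest number $ds+j$, with $s\ge0$ and $0\le j\le d$, such that
\[ d(p^s-1)+jp^s(p-1)\le m. \]
This is shown in Section \ref{s:deduce}. In particular $D(d,m)=T_m$ for $d\ge m$. For fixed $d$, the $p$-part of $D(d,m)$ is at most $(1+m/d)^d$, whereas that of $T_m$ grows exponentially. For example, in degree $60$ on manifolds of dimension $64$ or $65$, the factor $2^{30}$ of Adams' bound drops to $2^8$.
\end{remark}

\begin{remark}
Integrality in codimension $k$ is tested against classes $x\in H^k(M;\Z)$. For $k\le2$ such a class comes from a map to a circle or from a line bundle, and Theorem \ref{thm:int} follows from the Riemann--Roch theorem. For $k\ge3$ the reduced periodic $K$-homology of $K(\Z,k)$ is a rational vector space, by Anderson and Hodgkin \cite{anh68}, so it gives no bound. One needs connective $K$-theory $ku$. The computation of $ku_*(K(\Z/p,2))$ by Davis and Wilson \cite{dw22} shows how intricate such groups are, and our argument avoids computing them.
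\end{remark}

\begin{remark}
Theorem \ref{thm:int} is sharp at every prime, but the completeness in Theorem \ref{thm:all} is claimed only at $2$. At odd primes $M\Spinc$ splits into copies of $BP$, not of $ku$. We also do not determine the torsion in the image of \eqref{eq:psi}.
\end{remark}

As an application, we identify the mod $2$ reductions of the extremal classes. A Steenrod operation $\Theta$ has a Wu class $v(\Theta)\in H^*(M;\Z/2)$, characterized by $\langle v(\Theta)\cdot z,[M]\rangle=\langle\Theta z,[M]\rangle$.

\begin{theorem}\label{thm:wu}
Let $d\ge1$, $s\ge0$ and $0\le j\le d$. Put $m=2^s(d+j)-d$ and
\[ \Theta=Sq^{2^{s+1}j}\,\bigl(Sq^{2^sd}\cdots Sq^{4d}Sq^{2d}\bigr), \]
with $s$ factors inside the parentheses. If $M$ is a spin$^c$ manifold of dimension at most $2^{s+1}(d+j)+1$, then
\[ \beta\, v(\Theta)=0. \]
More precisely, $v(\Theta)$ is the reduction of an integral class with rational image $D(d,m)[\Td(M)]_{2m}$.
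\end{theorem}

\begin{remark}
The case $s=0$ gives lifts of the Wu classes $v_{2j}$ in all dimensions. It is the Todd--Wu formula of Atiyah and Hirzebruch \cite{ah61}, extended to spin$^c$ bundles by Han, Huang and Zhang \cite{hhz26}. For $s=j=1$ and $d=2n-1$, the Adem relation for $Sq^4Sq^{4n-2}$ gives
\[ v(\Theta)=Sq^2v_{4n}+v_2v_{4n}+\tbinom{4n-3}{4}v_{4n+2}. \]
So this case recovers Yang's relation $\beta Sq^2v_{4n}=0$ in dimension $8n+1$. For $d=1$ and $j=0$ we have $\Theta=\chi(Sq^{2^{s+1}-2})$ by \cite{da74}. Hence the integral dual Stiefel--Whitney class $\overline W_{n-2}$ vanishes on all spin$^c$ manifolds of dimension $n=2^{s+1}+1$.
\end{remark}

There is also a consequence for arbitrary finite complexes.

\begin{corollary}\label{coro:ch}
Let $X$ be a finite complex of dimension at most $k+2m+1$, and let $x\in H^k(X;\Z)$. Then there is a class $E\in KU^k(X)$ with
\[ \ch(E)=D(\lfloor k/2\rfloor,m)\,x\quad\text{in }H^*(X;\Q). \]
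No smaller positive multiplier works for all $X$ and $x$.
\end{corollary}

All of these results come from the next theorem. Given $p$ and $d$, write
\[ \theta_s=P^{dp^{s-1}}\cdots P^{dp}P^d\rho,\qquad \theta_0=\rho. \]

\begin{theorem}\label{thm:van}
Let $p$ be a prime, let $d\ge1$, and let $\iota$ be the fundamental class of $K(\Z,2d+1)$. If $\mu\in ku_*(K(\Z,2d+1))$ is a torsion element, then
\[ \langle P^i\theta_s\iota,\mu\rangle=0\in\Z/p\qquad\text{for all } i,s\ge0. \]
\end{theorem}

As in \cite{cy20,ya25}, an invariant is shown to vanish because it is a torsion element of a torsion-free group. Here that group consists of the homotopy classes in the circle fixed points of the topological Hochschild homology of a truncated polynomial algebra.

Section \ref{s:deduce} derives the results above from Theorem \ref{thm:van}, whose proof occupies the remaining sections. In Section \ref{s:exis} we construct a map $\Phi$ from $K(\Z,2d+1)$ to a $ku$-module with torsion-free homotopy groups. Section \ref{s:desc} relates $\Phi$ to $\theta_s\iota$, and Section \ref{s:van} concludes the argument.

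\section{Proof of Theorems \ref{thm:int}, \ref{thm:all} and \ref{thm:wu}}\label{s:deduce}

In this section we assume Theorem \ref{thm:van}.

Let $b\in ku_2$ be the Bott element and let $\ch\colon ku_*(X)\to H_*(X;\Q)$ be the Chern character, so that $\ch(b\mu)=\ch(\mu)$. A spin$^c$ manifold has a fundamental class $[M]_{ku}$ with $\ch[M]_{ku}=\Td(M)\cap[M]$. Mod $p$ cohomology classes are evaluated on $ku_*(X)$ through the map $ku\to H\Z/p$; they vanish on multiples of $b$.

We start with the examples. For a sequence $I=(i_1,\dots,i_d)$ of positive integers, let $P_I=\CP^{i_1}\times\dots\times\CP^{i_d}$, with generators $x_1,\dots,x_d\in H^2(P_I;\Z)$. Give it the spin$^c$ structure with $c=\sum(i_a-1)x_a$, and put $x_I=x_1\cdots x_d$.

\begin{lemma}\label{lem:ex}
$\langle x_I\cdot\Td(P_I),[P_I]\rangle=1/(i_1\cdots i_d)$.
\end{lemma}

\begin{proof}
We may assume $d=1$. The Todd class of the complex structure on $\CP^i$ is $e^{x}\Td(P_I)$, so $\langle e^{(t+1)x}\Td(P_I),[P_I]\rangle=(t+1)\cdots(t+i)/i!$ as polynomials in $t$. Differentiate at $t=-1$.
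\end{proof}

\begin{proposition}\label{prop:hom}
Let $X$ be a $CW$-complex, let $x\in H^k(X;\Z)$ with $k\le 2d+1$, and let $\mu\in ku_{k+2m}(X)$.
\begin{enumerate}
\item $D(d,m)\langle x,\ch\mu\rangle$ is an integer.
\item If $d\ge1$ and $m=d(p^s-1)+jp^s(p-1)$ with $0\le j\le d$, then $p^{ds+j}\langle x,\ch\mu\rangle$ lies in $\Z_{(p)}$ and reduces mod $p$ to $\langle P^{jp^s}\theta_sx,\mu\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
After taking the product with a torus we may assume $k=2d+1$. By naturality we may then take $X=K(\Z,2d+1)$ and $x=\iota$. For $d=0$ this space is a circle and (1) is clear, so let $d\ge1$. Localize at a prime $p$ and set $\varphi(\mu)=\langle\iota,\ch\mu\rangle$. Since $X$ is rationally a sphere, an element $\mu$ of odd degree is torsion if and only if $\varphi(\mu)=0$.

For $e=ds+j$ with $0\le j\le d$, put
\[ m_e=d(p^s-1)+jp^s(p-1),\qquad \Theta_e=P^{jp^s}\theta_s. \]
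Both depend only on $e$, since $(s,d)$ and $(s+1,0)$ give the same result, and $m_e$ is strictly increasing in $e$. Let $I$ consist of $j$ entries $p^{s+1}$ and $d-j$ entries $p^s$. Let $z$ generate $H^1(S^1;\Z)$, and let $\mu_e\in ku_{2d+1+2m_e}(X)$ be the class of $P_I\times S^1$, mapped to $X$ by $x_Iz$. The Cartan formula gives
\[ \theta_s(x_Iz)=x_I^{p^s}z,\qquad \Theta_e(x_Iz)=x_I^{p^s}z\sum_{|S|=j}\ \prod_{a\in S}x_a^{p^s(p-1)}, \]
where $S$ runs over subsets of $\{1,\dots,d\}$. Exactly one term of the last expression is nonzero. Together with Lemma \ref{lem:ex}, this shows that
\begin{equation}\label{eq:mue}
\varphi(\mu_e)=p^{-e},\qquad \langle\Theta_e\iota,\mu_e\rangle=1.
\end{equation}

Suppose that $\mu\in ku_{2d+1+2m}(X)$ and that $\varphi(\mu)$ has $p$-adic valuation $-e<0$. We claim that $m\ge m_e$. Otherwise there is a unit $a\in\Z_{(p)}$ such that $\mu_e-ab^{m_e-m}\mu$ is annihilated by $\varphi$, and is therefore torsion. By \eqref{eq:mue}, $\Theta_e\iota$ takes the value $1$ on this element, contradicting Theorem \ref{thm:van}. This proves the claim. The entries of $I$ have sum $d+m_e\le d+m$ and product $p^e$, so $p^e$ divides $D(d,m)$. This proves (1).

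For (2), let $m=m_e$. Since $m<m_{e+1}$, the claim shows that $a=p^e\varphi(\mu)$ lies in $\Z_{(p)}$. The element $\mu-a\mu_e$ is torsion, so Theorem \ref{thm:van} and \eqref{eq:mue} give $\langle\Theta_e\iota,\mu\rangle\equiv a\pmod p$.
\end{proof}

Applied to the manifolds $P_I\times S^1$ for arbitrary $I$, the claim in this proof shows that $p^e$ divides $D(d,m)$ only if $m\ge m_e$. This gives the formula in Remark \ref{rem:D}.

\begin{corollary}\label{coro:image}
For all $k,m\ge0$, the homomorphism
\[ ku_{k+2m}(K(\Z,k))\to\Q,\qquad \mu\mapsto\langle\iota,\ch\mu\rangle, \]
has image $D(\lfloor k/2\rfloor,m)^{-1}\Z$.
\end{corollary}

\begin{proof}
Put $d=\lfloor k/2\rfloor$. Proposition \ref{prop:hom}(1) gives one inclusion. For the other, multiply the classes of $P_I$ (or of $P_I\times S^1$, if $k$ is odd) by powers of $b$. By Lemma \ref{lem:ex}, the image contains $1/(i_1\cdots i_d)$ whenever $\sum i_a\le d+m$, and these numbers generate $D(d,m)^{-1}\Z$.
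\end{proof}

By Poincar\'e duality, a class $y\in H^{2m}(M;\Q)$ is integral if and only if $\langle x\cdot y,[M]\rangle\in\Z$ for all integral classes $x$ of complementary degree. The same holds for $2$-integrality, with $\Z_{(2)}$ in place of $\Z$.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $n=\dim M$. The class $E$ lifts to $ku^{2q}(M)$, so we can form $\mu=E\cap[M]_{ku}\in ku_{n-2q}(M)$. For $x\in H^{n-2m}(M;\Z)$ we have
\[ \langle x,\ch\mu\rangle=\langle x\cdot[\ch(E)\Td(M)]_{2m},[M]\rangle, \]
and integrality follows from Proposition \ref{prop:hom}(1).

For sharpness, let $r=d+m-q-\sum i_a\ge0$ and take $M=P_I\times(\CP^1)^r\times S^{2q}$. Here the $r$ copies of $\CP^1$ carry their complex structure, and $E$ is pulled back from the Bott generator on $S^{2q}$. If $q=0$, omit the sphere and take $E=1$. Pairing with $x_I$ gives $1/(i_1\cdots i_d)$. In the odd dimension use $M\times S^1$.
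\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We use the splitting of Anderson, Brown and Peterson (\cite{abp67}, \cite[Chapter XI]{st68}). It states that $\pi^J$ lifts to $ku^{4|J|}(B\Spinc)$, and that the products of these lifts with the Thom class are components of a $2$-local equivalence
\[ M\Spinc\to\bigvee_J\Sigma^{4|J|}ku\ \vee\ HV. \]
Here $J$ runs over all partitions and $V$ is a graded $\Z/2$-vector space. Taking rational homotopy groups shows that the $y_{J,m}$ with $2|J|\le m$ are a basis of $H^{2m}(B\Spinc;\Q)$.

Put $k=n-2m$. The splitting also shows that
\[ \Omega_n^{\Spinc}(K(\Z,k))\to\bigoplus_{2|J|\le m}ku_{n-4|J|}(K(\Z,k)),\qquad [M,x]\mapsto\bigl(x_*(\pi^J\cap[M]_{ku})\bigr)_J, \]
is $2$-locally surjective. By Corollary \ref{coro:image}, the vectors $(\langle x\cdot y_{J,m},[M]\rangle)_J$ therefore span exactly
\[ \bigoplus_{2|J|\le m}D(d,m-2|J|)^{-1}\Z_{(2)} \]
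over $\Z_{(2)}$. Hence $\sum a_Jy_{J,m}$ is $2$-integral on all $M$ if and only if each $a_J$ lies in $D(d,m-2|J|)\Z_{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wu}]
The operation $\Theta$ has degree $2m$, and $k=\dim M-2m$ is at most $2d+1$. We may assume $k\ge0$. By Remark \ref{rem:D}, $D(d,m)$ is an odd multiple of $2^{ds+j}$. Apply Proposition \ref{prop:hom} with $p=2$ and $\mu=[M]_{ku}$. Part (1) provides $y\in H^{2m}(M;\Z)$ with rational image $D(d,m)[\Td(M)]_{2m}$. Part (2) says that $v(\Theta)-\rho(y)$ annihilates $\rho H^k(M;\Z)$. By Massey \cite[Lemma 1]{ma62}, this annihilator consists of the reductions of torsion classes. So $v(\Theta)=\rho(y+t)$ for a torsion class $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:ch}]
The cofiber of $ku\to KU$ has homotopy only in degrees $\le-2$. Since $\dim X\le k+2m+1$, the map $ku_{k+2m}(X)\to KU_{k+2m}(X)\cong KU_k(X)$ is onto. By Proposition \ref{prop:hom}(1), $D(\lfloor k/2\rfloor,m)\langle x,\ch(-)\rangle$ is thus a homomorphism $KU_k(X)\to\Z$. The universal coefficient theorem for $KU$ realizes it by a class $E\in KU^k(X)$, which has the required Chern character. Sharpness follows from the manifolds used for $q=0$ in the proof of Theorem \ref{thm:int}.
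\end{proof}

\section{Existence of $\Phi$}\label{s:exis}

In this section and the next we fix a prime $p$ and integers $d,s\ge1$, and we put
\[ N=p^s,\qquad l=2dN+1,\qquad K=K(\Z,2d+1). \]
Thus $\theta_s\iota\in H^l(K;\Z/p)$. Equivariant spectra are understood in the Borel sense.

\subsection{Preliminaries}

Let $\OO$ be the ring of integers of $\C_p$, and let $\TT$ be the $p$-completion of $\THH(\OO)$. This is an $E_\infty$-ring with an action of $S^1$. There are nonequivariant $E_\infty$-maps $H\Z\to H\OO\to\TT$.

Let $\OO^\flat$ be the tilt of $\OO$, which is a perfect valuation ring of characteristic $p$. Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\OO^\flat$ be a compatible system of primitive roots of unity. Put $A=W(\OO^\flat)$ and $\omega=([\epsilon]-1)/([\epsilon^{1/p}]-1)$. Then $A/\omega=\OO$, and $[\epsilon^{1/p}]$ maps to $\zeta_p$. We need two known facts about $\TT$.

\begin{lemma}\label{lem:T}
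\begin{enumerate}
\item $\pi_*\TT^{hS^1}=A[u,t]/(ut-\omega)$, with $|u|=2$ and $|t|=-2$. The map to $\pi_*\TT=\OO[u]$ is reduction modulo $t$.
\item There is an $E_\infty$-map $ku\to\TT^{hS^1}$ sending $b$ to a unit multiple of $([\epsilon^{1/p}]-1)u$.
\end{enumerate}
\end{lemma}

Part (1) is B\"okstedt periodicity for $\OO$; see \cite{he06} and \cite[\S6.1]{bms19}. The map in (2) is the cyclotomic trace, combined with Suslin's identification of the $p$-completions of $ku$ and of the algebraic $K$-theory of $\OO$. The image of $b$ was computed by Hesselholt \cite{he06}. Both parts are also explained in \cite[\S1.3]{hn20}.

By (2), $\TT$ is a $ku$-algebra with $S^1$-action, where $S^1$ acts trivially on $ku$.

\subsection{The target of $\Phi$}

Let $F=\bigvee_{j\ge0}(S^{2d})^{\wedge j}$ be the free pointed monoid on $S^{2d}$, with the $j$-th summand in weight $j$. Let $\Pi$ be the quotient of $F$ by the summands of weight $\ge N$. Both monoids are augmented by the projection to weight $0$. The cyclic bar construction $\Bcy\Pi$ and the bar construction $B\Pi=B(S^0,\Pi,S^0)$ split by total weight. Applying the augmentation to the zeroth coordinate gives a map between the summands of weight $N$,
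\[ \partial\colon\Bcy\Pi(N)\to B\Pi(N). \]
The next lemma is a graded version of the simplest case of a computation of Hesselholt and Madsen \cite{hm97}.

\begin{lemma}\label{lem:B}
Let $C$ be the cofiber of the projection $S^1_+\to(S^1/C_N)_+$. There is a complex representation $V$ of $S^1$, of real dimension $2dN$, and an equivariant equivalence
\[ \Bcy\Pi(N)\simeq S^V\wedge C. \]
Nonequivariantly and stably, $\partial$ is the pinch map $S^l\cup_Ne^{l+1}\to S^{l+1}$.
\end{lemma}

\begin{proof}
The space of $n$-simplices of $\Bcy F(N)$ is a wedge of copies of $(S^{2d})^{\wedge N}$, indexed by the sequences $(j_0,\dots,j_n)$ of nonnegative integers with sum $N$. These sequences are the orbits of the free $C_N$-action on the $n$-simplices of the standard cyclic $(N{-}1)$-simplex, whose realization is $S^1\times\Delta^{N-1}$. Hence
\[ \Bcy F(N)\cong(S^1\times\Delta^{N-1})_+\wedge_{C_N}S^V\simeq S^1_+\wedge_{C_N}S^V,\qquad V=\C[C_N]^{d}. \]
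The space $\Bcy\Pi(N)$ is obtained by collapsing the simplices in which some $j_a$ equals $N$. These form the free cyclic subspace $S^1_+\wedge S^V$ generated by the $0$-simplices, and its map to $S^1_+\wedge_{C_N}S^V$ is homotopic to the projection. Since $V$ is a sum of characters, it extends to $S^1$. Untwisting both spaces gives the first assertion.

Nonequivariantly, $C=S^1\cup_Ne^2$. The space $B\Pi(N)$ is the quotient of $BF(N)$ by $S^1\wedge S^{2dN}$. As $F$ is free and $N\ge2$, the space $BF(N)$ is stably contractible, so $B\Pi(N)\simeq S^{l+1}$. On the collapsed subspaces, $\partial$ is the map $S^1_+\wedge S^{2dN}\to S^1\wedge S^{2dN}$, which has degree one on the top cell. Comparing the two cofiber sequences shows that $\partial$ has degree $\pm1$ on $e^{l+1}$.
\end{proof}

Define $Y=\TT\wedge\Bcy\Pi(N)$, with the diagonal action of $S^1$. Then $Y^{hS^1}\to Y$ is a map of $ku$-modules. By Lemma \ref{lem:B}, there is a nonequivariant cofiber sequence of $\TT$-modules
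\begin{equation}\label{eq:cof}
\Sigma^l\TT\xrightarrow{\ N\ }\Sigma^l\TT\to Y\xrightarrow{\ \partial\ }\Sigma^{l+1}\TT.
\end{equation}
In particular $\pi_*Y$ is annihilated by $N$. The fixed points behave quite differently.

\begin{proposition}\label{prop:free}
The groups $\pi_*Y^{hS^1}$ are torsion-free.
\end{proposition}

\begin{proof}
Let $L$ be the standard character of $S^1$. The unit spheres of $L$ and $L^N$ are $S^1$ and $S^1/C_N$, so $\Sigma C$ is the cofiber of the $N$-th power map $S^L\to S^{L^N}$. Under the $ku$-Thom isomorphisms this map becomes multiplication by the ratio of the Euler classes,
\[ g=1+L+\dots+L^{N-1}\in ku^0(BS^1). \]
Using also the Thom isomorphism for $V$, we see that $Y^{hS^1}$ is a suspension of the cofiber of $g$ on $\TT^{hS^1}$.

Let $\Lambda=\pi_*\TT^{hS^1}$. The element $\omega$ is nonzero modulo $p$. By Lemma \ref{lem:T}(1), the substitution $u=\omega/t$ therefore embeds $\Lambda$ in $A[t^{\pm1}]$ and $\Lambda/p$ in $\OO^\flat[t^{\pm1}]$. So both rings are domains. We have $L-1=bt'$, where $t'\in ku^2(BS^1)$ is a complex orientation. The image of $t'$ generates the kernel of $\Lambda\to\pi_*\TT$, so it is a unit multiple of $t$. By Lemma \ref{lem:T}(2), $b$ is nonzero in $\Lambda/p$. Since $N$ is a power of $p$, it follows that
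\[ g=(bt')^{N-1}\ne0\quad\text{in }\Lambda/p. \]
In particular $g\ne0$ in $\Lambda$, and $\pi_*Y^{hS^1}$ is a shift of $\Lambda/g$. If $px=gy$ in $\Lambda$, then $p$ divides $y$, and hence $g$ divides $x$. Thus the $\Z_p$-module $\Lambda/g$ is torsion-free.
\end{proof}

\subsection{An exponential map}

Let $G=\widetilde\Z[S^{2d}]$ be the reduced free simplicial abelian group on a simplicial $2d$-sphere. It is a $K(\Z,2d)$, and $BG=K$. Let $R=H\OO\wedge\Pi$, so that
\[ \pi_*R=\OO[y]/(y^N),\qquad |y|=2d. \]
We construct a map of augmented $E_1$-rings $\Sph[G]\to R$.

Call a weight-graded $H\Z$-module \emph{pure} if its homotopy in each weight $j$ is a torsion-free group concentrated in degree $2dj$. Pure modules are closed under tensor product, and the mapping spaces between them are discrete. So $\pi_*$ is a symmetric monoidal equivalence from pure modules to graded torsion-free abelian groups; no signs occur, as all degrees are even. This gives the usual formality statement: pure $E_1$- or $E_\infty$-algebras, and the maps between them, are the same as the corresponding graded rings and ring homomorphisms. The algebra $R$ is pure.

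Give $\bigoplus_{j=0}^NG^{\otimes j}$ the shuffle product in each simplicial degree, truncated above weight $N$. This is a graded simplicial commutative ring. It is pure, since $G^{\otimes j}$ is a $K(\Z,2dj)$. The symmetric group acts trivially on $\pi_{2dj}G^{\otimes j}$, so the homotopy ring is the truncated divided power algebra
\[ \Gamma=\Z\{\gamma_0,\dots,\gamma_N\},\qquad\gamma_i\gamma_j=\tbinom{i+j}{i}\gamma_{i+j},\qquad|\gamma_j|=2dj. \]
The function $g\mapsto\sum_jg^{\otimes j}$ takes sums to shuffle products. By formality we obtain a map of augmented $E_\infty$-algebras over $\Z$,
\begin{equation}\label{eq:exp}
\exp\colon\Z[G]\to\Gamma,
\end{equation}
where $\Gamma$ has zero differential. Its $\gamma_j$-component is given by $g\mapsto g^{\otimes j}$, which represents the cup power $\iota_{2d}^{\,j}$ of the fundamental class of $G$.

Next choose $\varpi\in\OO$ with
\[ \varpi^N=N!/p. \]
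Its $p$-adic valuation is $\sum_{i=1}^{s-1}p^{-i}$. For $j<N$ the valuation of $j!$ is $\sum_{i=1}^{s-1}\lfloor j/p^i\rfloor$, so $\varpi^j/j!$ lies in $\OO$. Hence there is a graded ring homomorphism $\Gamma\to\pi_*R$ with
\begin{equation}\label{eq:GR}
\gamma_j\mapsto\frac{\varpi^j}{j!}\,y^j\quad(j<N),\qquad\gamma_N\mapsto0.
\end{equation}
By formality it defines an $E_1$-map $\Gamma\to R$. The required map is the composite $\Sph[G]\to\Z[G]\to\Gamma\to R$.

Finally, we use the standard equivariant equivalences (see \cite{hm97} and \cite[\S IV.3]{ns18})
\[ \THH(\Sph[G])\simeq\Sigma^\infty_+\mathcal LK,\qquad\THH(R)\simeq\THH(\OO)\wedge\Bcy\Pi, \]
where $\mathcal LK$ is the free loop space. Including the constant loops, and at the end completing and projecting to weight $N$, we get an equivariant map
\[ \Sigma^\infty_+K\to\THH(\Sph[G])\to\THH(R)\to Y. \]
The action on its source is trivial, so it defines
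\[ \Phi\colon\Sigma^\infty_+K\to Y^{hS^1}. \]
We write $\bar\Phi\colon\Sigma^\infty_+K\to Y$ for the underlying map.

\section{Describing $\Phi$}\label{s:desc}

Put $\TT/p=\TT\wedge_{H\Z}H\Z/p$. Through the map $H\Z\to\TT$, an integral or mod $p$ cohomology class $a$ determines a class $a_\TT$ with coefficients in $\TT$ or $\TT/p$.

\begin{proposition}\label{prop:desc}
$\partial\circ\bar\Phi=\pm(\beta\theta_s\iota)_\TT$ in $\TT^{l+1}(K)$.
\end{proposition}

We first locate $\theta_s\iota$ in the normalized bar complex $B\Gamma$, which models $\Z\otimes^{\mathbb L}_\Gamma\Z$. The calculation is in the style of Cartan \cite{ca55}; for $s=1$ it amounts to Kraines' formula for the $p$-fold Massey power \cite{kr66}. Applying the bar construction to \eqref{eq:exp} gives a map of $E_\infty$-algebras
\[ f\colon C_*(K;\Z)\to B\Gamma, \]
where the source has the Pontryagin product and the target the shuffle product. Define integral cochains $\alpha$ and $\kappa$ on $B\Gamma$ by
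\[ \alpha[\gamma_N]=1,\qquad\kappa[\gamma_i|\gamma_{N-i}]=\frac1p\binom Ni\quad(0<i<N), \]
and by zero on all other basis elements. Then $\delta\alpha=\pm p\kappa$. So $\alpha$ is a mod $p$ cocycle of degree $l$, and its Bockstein is the class of $\pm\kappa$.

\begin{lemma}\label{lem:bar}
$f^*\alpha=\pm\theta_s\iota$, and consequently $f^*\kappa=\pm\beta\theta_s\iota$.
\end{lemma}

\begin{proof}
A shuffle product of two bars of positive length has length at least $2$, so $\alpha$ vanishes on it. Thus $f^*\alpha$ annihilates the decomposables of $H_*(K;\Z/p)$, which means that it is primitive. The homology suspension is $x\mapsto[x]$. Hence the cohomology suspension of $f^*\alpha$ is, up to sign, the $\gamma_N$-component $\iota_{2d}^N$ of \eqref{eq:exp}. The class $\theta_s\iota$ is also primitive, and it suspends to $\theta_s\iota_{2d}=\iota_{2d}^N$.

It remains to see that the suspension is injective on primitives of odd degree. By the Cartan--Serre description of $H^*(K;\Z/p)$, the primitives form the free unstable module on $\iota$. The kernel of the suspension on this module is spanned by the admissible monomials of maximal excess. For $p=2$ these are squares. For odd $p$ they have the form $P^iw$ with $|w|=2i$, or $\rho\beta P^iw$ with $|w|=2i+1$. All of them have even degree.
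\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:desc}]
For a map $S\to k$ of $E_1$-rings there are natural maps
\[ \THH(S)\to\THH(S;k)\leftarrow k\wedge_Sk. \]
The second one multiplies the two outer factors of the two-sided bar construction. If $S=k\wedge P$ for an augmented pointed monoid $P$, they are the evident maps
\[ \THH(k)\wedge\Bcy P\to\THH(k)\wedge BP\leftarrow k\wedge BP. \]
For $k=\Sph$ and $P=G_+$, the right-hand map is the identity of $\Sigma^\infty_+K$. The left-hand map evaluates a loop at the base point, so it is left inverse to the inclusion of the constant loops. By naturality with respect to the map from $(\Sph[G]\to\Sph)$ to $(R\to H\OO)$, the class $\partial\circ\bar\Phi$ is therefore the image under $H\OO\to\TT$ of
\begin{equation}\label{eq:comp}
\Sigma^\infty_+K\to H\OO\wedge_RH\OO\to H\OO\wedge B\Pi(N)\simeq\Sigma^{l+1}H\OO.
\end{equation}

The spectrum $H\OO\wedge_RH\OO$ is modelled by the bar complex of $\OO[y]/(y^N)$. Consider the cocycle of weight $N$ that takes the value $1$ on each $[y^i|y^{N-i}]$. It is defined over $\Z$ and takes the value $1$ on the cycle $[y|y^{N-1}]$. So it represents the second map in \eqref{eq:comp}, up to sign. The first map in \eqref{eq:comp} factors through $f$. By \eqref{eq:GR}, the pullback of our cocycle to $B\Gamma$ is
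\[ [\gamma_i|\gamma_{N-i}]\mapsto\frac{\varpi^N}{i!\,(N-i)!}=\frac1p\binom Ni, \]
which is $\kappa$. Now apply Lemma \ref{lem:bar}.
\end{proof}

\section{Proof of Theorem \ref{thm:van}}\label{s:van}

Let $K=K(\Z,2d+1)$. For a $ku$-module $Z$, a map $a\colon\Sigma^\infty_+K\to Z$ extends to a $ku$-linear map $ku\wedge K_+\to Z$. We write $\langle a,\mu\rangle\in\pi_*Z$ for the image of $\mu\in ku_*(K)$. This pairing is bilinear, and it is natural for $ku$-linear maps in $Z$. If $\mu$ is torsion and $\pi_*Z$ is torsion-free, it vanishes.

\begin{lemma}\label{lem:zero}
If $\mu\in ku_*(K)$ is torsion and $s\ge0$, then $\langle(\theta_s\iota)_\TT,\mu\rangle=0$ in $\pi_*(\TT/p)$.
\end{lemma}

\begin{proof}
For $s=0$ the class lifts to $\TT$, and $\pi_*\TT=\OO[u]$ is torsion-free.

Let $s\ge1$. By \eqref{eq:cof}, the inclusion $\Z/p\to\Z/N$ induces a $\TT$-linear map $\lambda\colon\Sigma^l\TT/p\to Y$ such that $\partial\circ\lambda$ is the Bockstein. On homotopy groups $\lambda$ is multiplication by $N/p$ from $\OO[u]/p$ to $\OO[u]/N$, which is injective. By Proposition \ref{prop:desc} there is a choice of sign for which
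\[ \bar\Phi\pm\lambda\circ(\theta_s\iota)_\TT \]
is annihilated by $\partial$. This class then lifts to $\Sigma^l\TT$, so it pairs to zero with $\mu$. The class $\bar\Phi$ lifts to $Y^{hS^1}$, so by Proposition \ref{prop:free} it also pairs to zero with $\mu$. Hence $\lambda_*\langle(\theta_s\iota)_\TT,\mu\rangle=0$, and the lemma follows from the injectivity of $\lambda_*$.
\end{proof}

The last step is to show that this pairing detects the Steenrod powers.

\begin{lemma}\label{lem:P}
Let $a\in H^r(K;\Z/p)$ and $\mu\in ku_{r+2i(p-1)}(K)$. If $\langle a_\TT,\mu\rangle=0$, then $\langle P^ia,\mu\rangle=0$.
\end{lemma}

\begin{proof}
The maps from $ku$ and $H\Z$ to $\TT$ combine to an $H\Z$-algebra map $ku\wedge H\Z\to\TT$. Its reduction mod $p$ induces a ring homomorphism
\[ h\colon ku_*(H\Z/p)\to(\OO/p)[u] \]
that commutes with the Bockstein of $H\Z/p$, and $\langle a_\TT,\mu\rangle=h(a_*\mu)$.

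Let $\xi_n$ and $\tau_n$ be Milnor's generators of the dual Steenrod algebra \cite{mi58}. For $p=2$ we use these symbols for Milnor's $\xi_n^2$ and $\xi_{n+1}$. By Adams' computation of $H^*(ku;\Z/p)$ \cite{ad61}, the ring $ku_*(H\Z/p)$ has as a basis the monomials
\[ b^c\,\xi_1^{r_1}\xi_2^{r_2}\cdots\tau_2^{\varepsilon_2}\tau_3^{\varepsilon_3}\cdots,\qquad0\le c\le p-2,\quad r_n\ge0,\quad\varepsilon_n\in\{0,1\}. \]
The map to the dual Steenrod algebra kills $b$, and its image is the annihilator of the right ideal generated by $Q_0$ and $Q_1$. Since $P^i$ is dual to $\xi_1^i$, the number $\langle P^ia,\mu\rangle$ is the coefficient of $\xi_1^i$ in $a_*\mu$. The Bockstein of $H\Z/p$ is dual to right multiplication by $Q_0$, so it sends $\tau_n$ to $\pm\xi_n$.

The target of $h$ is concentrated in even degrees. Thus $h(\tau_n)=0$ for $n\ge2$, and applying the Bockstein gives $h(\xi_n)=0$ for $n\ge2$. The only remaining basis element of degree $2i(p-1)$ is $\xi_1^i$. Therefore
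\[ \langle a_\TT,\mu\rangle=\langle P^ia,\mu\rangle\,h(\xi_1)^i. \]

It remains to check that $h(\xi_1)$ is not nilpotent. The mod $p$ Hurewicz image of $b^{p-1}$ is zero, so $b^{p-1}=pw$ for some $w\in ku_{2p-2}(H\Z)$. By Lemma \ref{lem:T}, the image of $w$ in $\OO[u]$ is a unit multiple of $p^{-1}(\zeta_p-1)^{p-1}u^{p-1}$, and hence of $u^{p-1}$. The reduction of $w$ is a multiple of $\xi_1$ for degree reasons. So $h(\xi_1)$ is a unit multiple of $u^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
We may assume that $\mu$ has the same degree as $P^i\theta_s\iota$. By Lemma \ref{lem:zero}, the hypothesis of Lemma \ref{lem:P} holds for $a=\theta_s\iota$. Hence $\langle P^i\theta_s\iota,\mu\rangle=0$.
\end{proof}

\end{document}
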